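\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\newtheorem{question}[theorem]{\rm\bf Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\im}{\operatorname{Im}}

\title[Optimal shortening]{The optimal shortening of the simple closed geodesics on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Thurston and of Papadopoulos and Th\'eret, the simple closed geodesics of a hyperbolic surface with boundary can all be shortened by a definite proportion of their length. We determine the largest such proportion up to a universal factor, for every surface of finite type. The factor depends neither on the topology nor on the metric. The answer is given in terms of geodesic rays issuing from the boundary, and it describes, up to a universal factor, all the possible simultaneous shortenings. We deduce an explicit two-sided estimate whose dependence on the Euler characteristic is optimal.
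\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of finite type with nonempty boundary and with Euler characteristic $\chi<0$. Punctures are allowed. We denote by $\mathcal{T}(S)$ the Teichm\"uller space of complete hyperbolic structures of finite area on $S$ whose boundary components are closed geodesics, of unprescribed lengths. Closed geodesics are taken to be primitive, and $\mathcal{C}$ is the set of simple ones, including the boundary components. For $X,Y\in\mathcal{T}(S)$, set
$$
k(X,Y)=\log\sup_{\gamma\in\mathcal{C}}\frac{l_Y(\gamma)}{l_X(\gamma)}.
$$

Papadopoulos and Th\'eret \cite{PT}, using a construction of Thurston \cite{Thurston} and improving on Parlier \cite{Parlier}, proved that for every $X$ there is a $Y$ with $k(X,Y)<0$. Equivalently, the number
$$
\sigma(X)=1-\exp\Big(\inf_Y k(X,Y)\Big)=\sup_Y\,\inf_{\gamma\in\mathcal{C}}\frac{l_X(\gamma)-l_Y(\gamma)}{l_X(\gamma)}
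$$
is positive. Gendulphe \cite{Gendulphe} derived this from the Schwarz lemma. For compact surfaces, Danciger, Gu\'eritaud and Kassel \cite{DGK} showed that every uniform shortening is obtained by removing strips, and Basmajian and Parlier \cite{BP} recently constructed a shortening by an explicit factor, depending on the length of the boundary and on the largest distance to it. To our knowledge, the order of magnitude of $\sigma(X)$ has remained undetermined. We determine it for all $S$ and all $X$.

Consider the compact space of unit vectors based on $\partial X$ which do not point out of $X$. A {\it ray field} is a positive Borel measure $m$ on this space whose projection to $\partial X$ is at most the length measure. For such a vector $v$ and a closed geodesic $\gamma$, set
$$
K_\gamma(v)=\sum e^{-t}\sin\theta,\qquad I_m(\gamma)=\int K_\gamma\,dm .
$$
The sum runs over the crossings of $\gamma$ by the ray directed by $v$, with $t\geq0$ the time and $\theta$ the angle of the crossing. The rays need not be simple or disjoint. One may think of $I_m(\gamma)$ as the light received by $\gamma$ when the boundary shines with unit power into an absorbing medium. Let
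$$
\Theta(X)=\sup_m\,\inf_{\gamma\in\mathcal{C}}\frac{I_m(\gamma)}{l_X(\gamma)}.
$$
This is the value of a linear optimization problem on the single surface $X$. Our main result, Theorem \ref{th:main}, gives a universal constant $C$ such that
$$
\tfrac14\,\Theta(X)\leq\sigma(X)\leq C\,\Theta(X).
$$

There is also an estimate in closed form. For $x\in X$, let
$$
\omega(x)=\int_{\partial X}e^{-d(x,z)}\,dz .
$$
Call a closed geodesic {\it short} if its length is less than $1$. Set $\overline\omega(x)=\omega(x)/l_X(c)$ if $x$ is within distance $1$ of a (necessarily unique) short geodesic $c$, and $\overline\omega(x)=\omega(x)$ otherwise. Theorem \ref{th:explicit} says that
$$
\frac{\Omega(X)}{C|\chi|}\leq\sigma(X)\leq C\,\Omega(X),\qquad\text{where}\quad
\Omega(X)=\inf_{\gamma\in\mathcal{C}}\frac1{l_X(\gamma)}\int_\gamma\overline\omega\,ds .
$$
The dependence on $\chi$ is optimal on both sides.

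We write $A\lesssim B$ if $A\leq CB$ for a universal constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Likewise, $O(1)$ is a universally bounded quantity, and {\it near} means at distance $O(1)$.

\section{Shrinking along a ray field}\label{s:lower}

Let $\HH/\Gamma$ be the Nielsen extension of $X$, obtained by attaching a funnel to each boundary component, and let $\tX\subset\HH$ be the universal cover of $X$. Each component of $\partial\tX$ cuts off an open arc of the circle at infinity, which we call a {\it funnel arc}. The funnel arcs are dense in the circle. For $z\in\partial\tX$, let $z^*$ be the endpoint of the outward normal ray at $z$. We begin with three computations.

Consider a ray entering $\tX$ at $z$, with endpoint $\xi$, and use the upper half-plane model with $\xi=\infty$. A lift $(a,b)$ of a closed geodesic is crossed by the ray if and only if it separates $\xi$ from the funnel arc of $z$, and then
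\begin{equation}\label{eq:kernel}
e^{-t}\sin\theta=\frac{2\im z}{|a-b|}.
\end{equation}
Since the number of crossings per unit time is bounded for a given $\gamma$, the function $K_\gamma$ is continuous. If we normalize the boundary line through $z$ as $z=\tanh s+i/\cosh s$, then $z^*=\tanh(s/2)$. Writing $dz$ for hyperbolic length on $\partial\tX$, we get
\begin{equation}\label{eq:foot}
\tfrac12\im z\;dz\leq|dz^*|\leq\im z\;dz .
\end{equation}
Finally, let $\beta_z$ be the Busemann function at $z^*$ which vanishes at $z$. Seen from $x\in\tX$, the element $dz^*$ has visual angle $e^{-\beta_z(x)}dz$, and
\begin{equation}\label{eq:busemann}
d(x,z)-\log2\leq\beta_z(x)\leq d(x,z).
\end{equation}
Indeed, if $z=i$ and $z^*=\infty$, then $|x|\leq1$, so that $\cosh d(x,z)\leq1/\im x=e^{\beta_z(x)}$.

\begin{lemma}[Aiming at a point]\label{lem:aim}
Let $z\in\partial\tX$ and $y\in\HH$. There is a measure of mass at most $1$ on the rays entering $\tX$ at $z$ such that, for every lift of a closed geodesic meeting the ball $B(y,2)$, the integral of $e^{-t}\sin\theta$ is $\gtrsim e^{-d(y,z)}$.
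\end{lemma}

\begin{proof}
Distribute $\xi$ according to the normalized visual measure from $y$, discarding the rays which do not enter $\tX$. A lift $(a,b)$ meeting $B(y,2)$ bounds two arcs of visual measure $\gtrsim1$. Let $\xi$ be in the middle third of the one which does not contain $z^*$. With $\xi=\infty$ we have $|a-b|\lesssim\im y\leq e^{d(y,z)}\im z$, and (\ref{eq:kernel}) applies.
\end{proof}

A {\it spike} $\Delta=(\xi,J)$ consists of a compact interval $J$ of a funnel arc, its {\it base}, and a point $\xi$ of another funnel arc, its {\it tip}. We identify it with the ideal triangle spanned by $\xi$ and the ends of $J$. For ideal points $x,y$, in a model with $\xi=\infty$, set
$$
\kappa_\Delta(x,y)=\frac{|J|}{|x-y|}\ \text{ if $x,y\in\R$ and $J$ lies between them},
$$
and $\kappa_\Delta(x,y)=0$ otherwise. Thus $0\leq\kappa_\Delta\leq1$. Collapsing a spike is a parabolic version of the removal of a strip (see \cite{Panda}), and $\kappa_\Delta$ corresponds to the sine formula of \cite[\S2.1]{DGK}. Our spikes cross each other, so they cannot be cut out. We collapse them by a flow instead.

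Let $V$ be a $\Gamma$-invariant set, finite modulo $\Gamma$, which consists of the parabolic fixed points and of points of the funnel arcs, at least one in each arc. Choose horocycles at the points of $V$ equivariantly, and let $\lambda(x,y)$ be the exponential of half the signed distance between the horocycles at $x$ and $y$. We use Penner's coordinates \cite{Penner,FT}: the numbers $\lambda(x,y)$, for the edge orbits of an invariant ideal triangulation with vertex set $V$, take arbitrary positive values and parametrize the choices of a point of $\mathcal{T}(S)$, of the positions of the points of $V$ in their given cyclic order, and of the horocycles. Every other $\lambda(x,y)$ is obtained from them by finitely many Ptolemy relations.

\begin{lemma}\label{lem:flow}
Consider finitely many $\Gamma$-orbits of spikes, with tips in $V$ and with bases bounded by consecutive points of $V$. Give them invariant weights $\alpha_\Delta\geq0$ whose sum over each base is at most $1$. For every $t>0$ there is $Y_t\in\mathcal{T}(S)$ such that, for every closed geodesic $\gamma$,
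$$
e^{-t}l_X(\gamma)\leq l_{Y_t}(\gamma)\leq l_X(\gamma)-(1-e^{-2t})\sum_{\Delta \bmod g}\alpha_\Delta\kappa_\Delta(a,b).
$$
Here $(a,b)$ is a lift of $\gamma$ and $g$ generates its stabilizer.
\end{lemma}

\begin{proof}
Associate to $\Delta=(\xi,J)$ the following infinitesimal motion. With $\xi=\infty$, each $u\in\R$ moves with velocity $-|J\cap(-\infty,u)|$, and the horocycles keep their Euclidean sizes. The derivative of $\log\lambda(x,y)$ under this motion is $-\kappa_\Delta(x,y)$. Consider the differential equation
\begin{equation}\label{eq:ode}
\frac{d}{dt}\log\lambda(x,y)=-\sum_\Delta\alpha_\Delta\kappa_\Delta(x,y)
\end{equation}
for the edges of a triangulation, the right-hand side being computed in the configuration at time $t$. The spikes are locally finite in the union of $\HH$ and the funnel arcs, and they avoid small horoballs at the cusps. So the sum has finitely many nonzero terms, and these are determined by the cyclic order. The right-hand side is therefore smooth and bounded, and the solution starting at $X$ exists for all time. It defines $Y_t$. Each individual motion preserves the Ptolemy relations, so (\ref{eq:ode}) holds for all $x,y\in V$.

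Fix $x_0\in V$. Then $l_{Y_t}(\gamma)=\lim\frac1n\log\lambda(g^{-n}x_0,g^nx_0)$. For this pair of points, the sum in (\ref{eq:ode}) has a number of terms at most linear in $n$, and it equals $2n$ times the sum over one period of $(a,b)$, up to $o(n)$. By dominated convergence,
\begin{equation}\label{eq:dl}
\frac{d}{dt}l_{Y_t}(\gamma)=-2\sum_{\Delta\bmod g}\alpha_\Delta\kappa_\Delta(a,b).
\end{equation}
The orthogonal projection of $J$ to $(a,b)$ has length at least $4\kappa_\Delta(a,b)$. These projections have total weighted length at most $2l_{Y_t}(\gamma)$ per period. Hence the derivative (\ref{eq:dl}) is at least $-l_{Y_t}(\gamma)$, which gives the first inequality.

For the second one, it suffices to show that each $\kappa_\Delta(a,b)$ stays above $e^{-2t}$ times its initial value. For distinct $v,x,y\in V$, let
$$
h_v(x,y)=\frac{\lambda(x,y)}{\lambda(v,x)\lambda(v,y)}.
$$
This is the length, measured on the horocycle at $v$, of the ideal arc from $x$ to $y$ which avoids $v$. Consider the motion associated to a spike $(\xi',J')$. With $\xi'=\infty$, this length is the integral over the arc of a constant multiple of $du/(u-v)^2$, or of $du$ if $v=\xi'$. The motion does not increase $|u-v|$. It shrinks $du$ at rate $1$ on $J'$ and preserves it elsewhere. Summing over the spikes and using the condition on the weights, we obtain
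$$
\frac{d}{dt}h_v(x,y)\geq-h_v(x,y).
$$
Now let $\Delta=(\xi,[v_1,v_2])$, and let $x,y\in V\setminus\{v_1,v_2\}$ satisfy $\kappa_\Delta(x,y)>0$. Since $h_{v_i}(x,y)=h_{v_i}(\xi,x)+h_{v_i}(\xi,y)$, substitution gives
$$
\kappa_\Delta(x,y)=\frac{h_\xi(v_1,v_2)}{h_\xi(x,y)}
=\lambda(v_1,v_2)\prod_{i=1,2}\Big(\frac1{h_{v_i}(\xi,x)}+\frac1{h_{v_i}(\xi,y)}\Big)^{-1/2}.
$$
Only the spikes with base $[v_1,v_2]$ affect $\lambda(v_1,v_2)$, so this factor decays at rate at most $1$. So does the product. Letting $x,y$ tend to $a,b$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
For every ray field $m$ and every $t>0$, there is $Y\in\mathcal{T}(S)$ such that $l_X(\gamma)-l_Y(\gamma)\geq\frac14(1-e^{-2t})I_m(\gamma)$ for all closed geodesics $\gamma$.
\end{proposition}

\begin{proof}
Suppose first that $m$ is a finite sum of measures, each of which sends rays with constant density from a segment of $\partial\tX$ to a single point of a funnel arc. Choose $V$ to contain these target points and the points $z^*$ for the ends $z$ of the segments. The densities then define weights as in Lemma \ref{lem:flow}. By (\ref{eq:kernel}) and (\ref{eq:foot}), the sum in that lemma is at least $I_m(\gamma)/4$.

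Any ray field is a weak limit of such fields, as one sees by cutting $\partial X$ and the set of directions into small intervals. The resulting surfaces satisfy $e^{-t}l_X\leq l_Y\leq l_X$, so they lie in a compact subset of $\mathcal{T}(S)$. Since $K_\gamma$ is continuous, a limit point has the required property.
\end{proof}

\section{Bounding all the shortenings}\label{s:upper}

Until Theorem \ref{th:main}, we assume that $X$ has no cusps, and we fix $Y$ with $k(X,Y)<0$.

We need two known results. By \cite[Theorem 1.3]{GK}, if the least Lipschitz constant of a map $\HH\to\HH$ which is equivariant from the holonomy of $X$ to that of $Y$ is at least $1$, then an optimal map multiplies by this constant all distances along the leaves of a compact geodesic lamination of $X$. Approximating a minimal sublamination by simple closed geodesics would give $k(X,Y)\geq0$. So the constant is less than $1$, and all closed geodesics are uniformly longer in $X$ than in $Y$. Under this hypothesis, \cite[Theorem 1.8]{DGK} says that the Nielsen extension of $X$ is obtained from that of $Y$ by cutting along finitely many disjoint essential geodesic lines running from funnel to funnel, and inserting without shear a strip bounded by two hyperparallel geodesics along each of them.

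We cut a strip of width $\epsilon$ into three spikes, together with three half-planes lying in the funnels, according to the identity
$$
\begin{pmatrix}\cosh\frac\epsilon2&\sinh\frac\epsilon2\\ \sinh\frac\epsilon2&\cosh\frac\epsilon2\end{pmatrix}
=\begin{pmatrix}1&\tanh\frac\epsilon4\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sinh\frac\epsilon2&1\end{pmatrix}
\begin{pmatrix}1&\tanh\frac\epsilon4\\0&1\end{pmatrix}.
$$
This gives a $\Gamma$-invariant family of spikes with disjoint interiors, whose collapse along horocycles centered at the tips produces $Y$. Let $Z$ be the union of their bases. For $w\in Z$ we denote the corresponding tip by $\xi(w)$, ignoring the countably many ends of bases. We call the geodesic $(w,\xi(w))$ the {\it leaf} of $w$. Leaves do not cross.

Let $\tg$ be a lift of a closed geodesic $\gamma$, parametrized by arclength. The {\it coordinate} of an ideal point is the parameter of its orthogonal projection to $\tg$. Choose a side of $\tg$. Let $Z_\gamma\subset\R$ be the set of coordinates of those points on this side which lie in the base of a spike crossed by $\tg$. For $q\in Z_\gamma$, let $p(q)$ be the coordinate of the tip, which lies on the other side. The function $p(q)$ is nondecreasing and $q-p(q)$ is periodic. Set
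$$
\delta(p)=\int_{\R\setminus Z_\gamma}e^{-|q-p|}\,dq .
$$

\begin{lemma}\label{lem:cost}
We have
$$
l_X(\gamma)-l_Y(\gamma)\leq\sum_{\text{\rm both sides}}\ \int_{Z_\gamma/l_X(\gamma)\mathbb{Z}}\min\Big\{1,\frac{8e^{-|q-p(q)|}}{\delta(p(q))}\Big\}\,dq .
$$
\end{lemma}

\begin{proof}
Subdivide the spikes crossed by $\tg$, periodically, so that on each base the minimum is always the first term or always the second. We speak of spikes of the first and of the second kind.

Represent the ends of the successive sides of spikes crossed by $\tg$ by bases $F_j=(u_j,v_j)$ of $\R^2$ of determinant $1$. We can do this periodically, so that $F_j=F_{j-1}M_j$ with $M_j$ nonnegative, and so that $M_j$ is unipotent when we cross a spike. The product $M_1\cdots M_n$ over a period has spectral radius $e^{l_X(\gamma)/2}$. Replacing the factors of the spikes by the identity gives spectral radius $e^{l_Y(\gamma)/2}$. By symmetry, we need only compute for a spike with tip $[u_j]$, for which $M_j=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. In the chart $\rho\mapsto[\rho u_{j-1}+v_{j-1}]$, its base is $[0,x]$, and the backward and forward ends of $\tg$ are $a<0$ and $b>x$.

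We first delete the spikes of the first kind. Let $b_j$ be the positive coordinate vector, in the basis $F_j$, of a fixed vector representing the forward end. Then $b_{j-1}=M_jb_j$. For our spike, $b_j\geq\frac{b-x}{b}\,b_{j-1}$ entry by entry. So the deletion multiplies the spectral radius by at least the product of the factors $\frac{b-x}b$. Reversing $\tg$ gives the same bound with the factors $\frac{-a}{x-a}$. Taking the geometric mean, the length decreases by at most $\sum\log\frac{b(x-a)}{(b-x)(-a)}$. Each term of this sum is the length of the projection of a base to $\tg$.

Next we decrease the entries $x$ of the spikes of the second kind linearly to $0$. At any stage, let $a,b$ denote the current positions of the ends. The left and right eigenvectors adjacent to $M_j$ are $(1,-a)$ and $(b-x,1)^{T}$, so the derivative of the length with respect to $x$ is $2/(b-a)$. Now $b-a$ is the sum over $i\in\mathbb{Z}$ of the lengths of the intervals between $[v_{i-1}]$ and $[v_i]$, which are
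$$
\frac{|\det(v_{i-1},v_i)|}{|\det(u_j,v_{i-1})\det(u_j,v_i)|}.
$$
The numerator is an entry of $M_i$, and the factors of the denominator are entries of products of consecutive matrices. Hence the terms for which $M_i$ is not the factor of a spike can only have increased since the beginning. So $b-a$ is always at least the initial length, in our chart, of the set with coordinates $\R\setminus Z_\gamma$. Initially, $d\rho$ is proportional to $dq/(4\cosh^2\frac{q-p}2)$, where $p$ is the coordinate of the tip, and this density lies between $e^{-|q-p|}/4$ and $e^{-|q-p|}$. The spike thus contributes at most the integral of $8e^{-|q-p|}/\delta(p)$ over its base.
\end{proof}

Let $m_0$ be the ray field which sends a ray from $z$ to $\xi(z^*)$, with density $1$, whenever $z^*\in Z$. By (\ref{eq:kernel}), (\ref{eq:foot}) and the last computation,
\begin{equation}\label{eq:m0}
\sum_{\text{both sides}}\ \int_{Z_\gamma/l_X(\gamma)\mathbb{Z}}e^{-|q-p(q)|}\,dq\leq2I_{m_0}(\gamma).
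\end{equation}
This accounts for the loss of length wherever $\delta$ is not small. Where $\delta$ is small, the loss can be far greater than its linearization, and other rays have to be used. We deal with these places by a stopping time argument. It is modeled on the method of principal cubes in harmonic analysis and on Stein's $L\log L$ inequality \cite{Stein}.

Give positive weights $\mu_\gamma$ to finitely many closed geodesics, and hence to their lifts. Let $f(y)$ be the total weight of the lifts which meet $B(y,2)$, and let
$$
U(x)=\sup_{y\in\HH}f(y)e^{-d(x,y)}.
$$
The function $\log U$ is $\Gamma$-invariant and $1$-Lipschitz. Aiming each $z$ at a point $y$ which almost realizes $U(z)$, Lemma \ref{lem:aim} gives
\begin{equation}\label{eq:U}
\int_{\partial X}U\,dz\lesssim\sup_m\sum_\gamma\mu_\gamma I_m(\gamma).
\end{equation}

A {\it mark} is a pair $(y,N)$, where $y\in\tX$, the set $N\subset Z$ has visual angle at least $1/100$ from $y$, and the leaves of the points of $N$ pass within distance $2$ of $y$. A point $x$ {\it dominates} this mark if $x$ is within distance $R$ of the ray $[y,\xi(w))$ for some $w\in N$, and
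$$
U(y)\leq e^{R-d(x,y)}U(x).
$$
Here $R$ is a universal constant, fixed in the next proof.

\begin{lemma}\label{lem:marks}
Suppose that all nontrivial elements of $\Gamma$ have translation length greater than $R$. Consider finitely many $\Gamma$-orbits of marks, with invariant positive weights. If, for every $x$, the marks dominated by $x$ have total weight $\lesssim U(x)$, then the total weight of the marks modulo $\Gamma$ is $\lesssim\int_{\partial X}U\,dz$.
\end{lemma}

\begin{proof}
Equip the set $\{(z,j)\in\partial\tX\times\mathbb{Z}:e^j\leq U(z)\}$ with the measure $e^jdz$. Its quotient by $\Gamma$ has mass $\lesssim\int_{\partial X}U$. The {\it tile} of a mark $(y,N)$ is the subset
$$
\{(z,j):z^*\in N,\ j=\lfloor\log U(y)-d(y,z)\rfloor\}.
$$
By (\ref{eq:busemann}), it has mass $\gtrsim U(y)$.

Suppose that the tiles of marks at $x$ and $y$ share a point $(z,j)$, and that $U(x)\geq U(y)$. By (\ref{eq:busemann}),
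$$
0\leq\log U(x)-\log U(y)=\beta_z(x)-\beta_z(y)+O(1).
$$
Both points are near the leaf of $z^*$. Hence $x$ is near the ray $[y,\xi(z^*))$, and $\beta_z(x)-\beta_z(y)=d(x,y)+O(1)$. We fix $R$ so that in this situation $x$ dominates the mark at $y$. In particular, $U(x)=U(y)$ forces $d(x,y)\leq R$, so the translates of a tile are pairwise disjoint.

Go through the orbits of marks in order of decreasing $U(y)$, and keep an orbit if its tiles miss those already kept. Let $x_1,\dots,x_n$ be the points of representatives of the kept orbits. By disjointness, $\sum U(x_i)\lesssim\int_{\partial X}U$. Every orbit contains a mark dominated by some $x_i$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:upper}
We have
$$
\sum_\gamma\mu_\gamma\big(l_X(\gamma)-l_Y(\gamma)\big)\lesssim\sup_m\sum_\gamma\mu_\gamma I_m(\gamma).
$$
\end{proposition}

\begin{proof}
We use three more universal constants $P,D,T_0\geq2$. The first two will depend only on $R$, and $T_0$ will be large compared with them.

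By considering both orientations of each lift, we may restrict the integrals of Lemma \ref{lem:cost} to the points with $q\geq p(q)$. For these, set
$$
T(q)=\min\{q-p(q),\,-\log\delta(p(q))\}.
$$
The integrand is at most $\min\{1,8e^{T(q)+p(q)-q}\}$. By (\ref{eq:m0}), the points with $T(q)\leq T_0$ contribute $\lesssim\sum\mu_\gamma I_{m_0}(\gamma)$. By (\ref{eq:U}), it remains to show that the weighted contribution of the other points is $\lesssim\int_{\partial X}U$.

Both of these quantities are multiplied by the index when we replace $\Gamma$ by a subgroup of finite index, keeping the same spikes and weighted lifts in $\HH$. Since $\Gamma$ is residually finite, we may therefore assume that its nontrivial translation lengths exceed $R$ and all the numbers $2|q-p(q)|$.

\medskip
\noindent{\it Step 1: Descents.}
Fix a lift $\tg$, a side and an orientation. Among the points with $T(q)>T_0$, choose $q_1$ such that $T_1=T(q_1)$ is at least half the supremum, and let $p_1=p(q_1)$. Discard all $q$ such that $[p(q),q]$ meets $[p_1,q_1]$. Since $p$ is nondecreasing, such a point satisfies $p(q)\leq p_1\leq q$ or $p(q)\leq q_1\leq q$. So the discarded points contribute at most
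$$
2\int_0^\infty\min\{1,8e^{2T_1-s}\}\,ds\lesssim T_1 .
$$
Do this periodically, and repeat with the remaining points. The process ends, because the chosen intervals $[p(q),q]$ are disjoint and longer than $T_0$. We make all choices $\Gamma$-equivariantly, and we call each chosen interval a {\it descent}. A descent has a weight $\mu=\mu_\gamma$ and parameters $q$, $p=p(q)$ and $T=T(q)$. We have to prove that
\begin{equation}\label{eq:goal}
\sum_{\text{descents mod }\Gamma}\mu T\lesssim\int_{\partial X}U\,dz .
\end{equation}

We say that a point $w$ of an ideal arc is {\it trapped} in that arc if $w\notin Z$ or if $\xi(w)$ also belongs to the arc. A point trapped in an arc is trapped in any larger arc. Given a descent, let $A$ and $A^-$ be the closed arcs, around the forward end of $\tg$, of the points on either side with coordinate at least $p+1$ and at least $p+D$ respectively. Let $H\subset A$ be the arc of the points on the chosen side with coordinate at least $p+2$. The points of $Z_\gamma\cap[p,q]$ have tips with coordinate at most $p$. Hence
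\begin{equation}\label{eq:poor}
\int_{\{q'\in H\text{ trapped in }A\}}e^{p-q'}\,dq'\leq\delta(p)+e^{p-q}\leq2e^{-T}.
\end{equation}

Let $r$ be the least $s\geq p+D$ such that at least half of the points on the chosen side with coordinate in $[s,s+1]$ are trapped in $A^-$. Let $Q\subset H$ be the arc with coordinates $[r,r+1]$. The number $r$ exists. Indeed, let $[p^+,q^+]$ be the next descent, so that $p^+>p+T_0\geq p+D$. The leaf of $q^+$ cuts off an arc contained in $A^-$, and no leaf crosses it. So all points beyond $q^+$ are trapped in $A^-$, and $r\leq q^+$. In particular, the intervals $[p,r]$ of successive descents overlap at most twice. Since $f\leq U$, it follows that
\begin{equation}\label{eq:mass}
\sum\{\mu:\ \tg[p,r]\text{ passes near }x\}\lesssim U(x)\qquad\text{for all }x\in\HH .
\end{equation}
For $T_0$ large, (\ref{eq:poor}) gives $r>p+D$. By continuity, for every $s\in[p+D,r]$, at least half of the points on the chosen side with coordinate in $[s,s+1]$ are then not trapped in $A^-$.

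The function $\Psi(s)=s+\log U(\tg(s))$ is nondecreasing and $2$-Lipschitz. We call the descent {\it heavy} if $\Psi(r)-\Psi(p)\geq T/2$, and {\it light} otherwise.

\medskip
\noindent{\it Step 2: Heavy descents.}
On a heavy descent, choose $s_j\in[p+D,r]$ with $\Psi(s_j)=\Psi(p+D)+jP$, for each $j\geq1$ for which this is possible. For $T_0$ large, there are at least $T/(4P)$ such $j$. Place at $y=\tg(s_j)$ a mark of weight $\mu$, where $N$ consists of the points on the chosen side with coordinate in $[s_j,s_j+1]$ which are not trapped in $A^-$. Their tips have coordinate less than $p+D\leq s_j-1$, so this is indeed a mark.

Suppose that $x$ dominates it, and let $s'=\max\{p+D,\,s_j-d(x,y)\}$. The rays from $y$ to the tips stay near $\tg$ until they pass $\tg(p+D)$. So $d(x,\tg(s'))=d(x,y)-(s_j-s')+O(1)$, and
$$
U(\tg(s'))\geq e^{-d(x,\tg(s'))}U(x)\gtrsim e^{s_j-s'}U(y).
$$
This says that $0\leq\Psi(s_j)-\Psi(s')\leq C_0$, with $C_0$ depending only on $R$. Fix $P>C_0$. Then $s'\neq p+D$, so $x$ is near $\tg(s')$. Moreover, for a given descent, $x$ determines $s'$, and hence $j$, up to $O(1)$. By (\ref{eq:mass}), the marks dominated by $x$ have total weight $\lesssim U(x)$. Lemma \ref{lem:marks} now gives (\ref{eq:goal}) for the heavy descents.

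\medskip
\noindent{\it Step 3: Light descents.}
On a light descent, place at $y=\tg(p)$ a mark of weight $\mu T$, with $N=Z_\gamma\cap[p+2,p+3]$. This is a mark for $T_0$ large, since $\delta(p)\leq e^{-T}$ and the tips have coordinate at most $p$. Fix $x\in\HH$ and an integer $n$. Let $\mathcal{D}$ be any finite set of light descents with $n\leq T<n+1$ whose marks are dominated by $x$. We claim that
\begin{equation}\label{eq:light}
\sum_{\mathcal{D}}\mu\lesssim e^{-n/2}U(x).
\end{equation}
As $\sum(n+1)e^{-n/2}$ converges, Lemma \ref{lem:marks} then gives (\ref{eq:goal}) for the light descents, which completes the proof.

Let $|\cdot|$ denote visual angle from $x$, and consider a descent in $\mathcal{D}$. The point $x$ is near a ray from $y$ whose direction makes an angle $\gtrsim1$ with every direction of $A$. So on $A$ the measure $|\cdot|$ is $\asymp e^{-d(x,y)}e^{p-q'}dq'$. Writing $b$ for the forward end of $\tg$, we obtain the following, with constants depending only on $R$.
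\begin{enumerate}
\item[(a)] $|H|\asymp e^{-d(x,y)}$ and $|A^-|\lesssim e^{-D}|H|$. Both components of $A\setminus H$ have size $\gtrsim|H|$.
\item[(b)] The points of $H$ trapped in $A$ have measure $\lesssim e^{-n}|H|$, by (\ref{eq:poor}). The points of $Q$ trapped in $A^-$ have measure $\gtrsim|Q|$.
\item[(c)] $|Q|\asymp e^{p-r}|H|$, and $Q$ is within visual distance $\lesssim|Q|$ of $b$. For $s\geq p$, the point $\tg(s)$ is near the point of $[x,b)$ at distance $d(x,y)+s-p$ from $x$.
\item[(d)] $U(\tg(r))=e^{\Psi(r)-\Psi(p)}e^{p-r}U(y)\lesssim e^{n/2}U(x)|Q|$.
\end{enumerate}

For an arc $J$, possibly the whole circle, let $W(J)$ be the sum of $\mu$ over the descents of $\mathcal{D}$ with $H\subset J$. The number $W^*=\sup_JW(J)/|J|$ is finite. Fix $J$, and consider only these descents.

We first select some of their arcs $H$. Choose disjoint arcs greedily, in order of decreasing size. For each end of a chosen arc $H_0$ and each $i\geq0$, consider the arcs which reach that end and have size in $(2^{-i-1}|H_0|,2^{-i}|H_0|]$, and add one which extends furthest beyond it. The selected arcs have total size at most $5|J|$, and each point of each arc $H$ lies in a selected arc $H_*$ with $|H_*|\geq|H|/2$.

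Let $w\in Q$ be trapped in $A^-$, and take such an arc $H_*\ni w$, with its associated arc $A_*$. By (a), we can fix $D$ so large that $A^-\subset A_*$. Then $w$ is trapped in $A_*$. By (b), the set of all such points $w$, for all our descents, has measure $\lesssim e^{-n}|J|$.

Now choose disjoint arcs $Q_i$ among the arcs $Q$, greedily in order of decreasing size. By (b) and the preceding bound,
$$
\sum_i|Q_i|\lesssim e^{-n}|J| .
$$
Each $Q$ meets some $Q_i$ with $|Q|\leq|Q_i|$. If $|H|\leq|Q_i|$, then $H$ is contained in the tripled arc $3Q_i$. Otherwise $|Q|\leq|Q_i|<|H|$, and (c) shows that $\tg[p,r]$ passes near the point $\tg_i(r_i)$ of the descent of $Q_i$. By (\ref{eq:mass}) and (d), the descents in this second case have total weight $\lesssim e^{n/2}U(x)|Q_i|$. Therefore
$$
W(J)\lesssim\big(W^*+e^{n/2}U(x)\big)\sum_i|Q_i|\lesssim\big(e^{-n}W^*+e^{-n/2}U(x)\big)|J| .
$$
Since $n>T_0-1$, the first term can be absorbed when $T_0$ is large. This gives $W^*\lesssim e^{-n/2}U(x)$, and (\ref{eq:light}) follows.
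\end{proof}

We now allow cusps again.

\begin{theorem}\label{th:main}
There is a universal constant $C$ such that the following holds for every $S$ and every $X\in\mathcal{T}(S)$.
\begin{enumerate}
\item For every ray field $m$ and every $c<1/4$, there is $Y\in\mathcal{T}(S)$ such that $l_X(\gamma)-l_Y(\gamma)\geq c\,I_m(\gamma)$ for all closed geodesics $\gamma$.
\item For every $Y\in\mathcal{T}(S)$ with $k(X,Y)<0$, there is a ray field $m$ such that $l_X(\gamma)-l_Y(\gamma)\leq C\,I_m(\gamma)$ for all closed geodesics $\gamma$.
\end{enumerate}
In particular, $\frac14\Theta(X)\leq\sigma(X)\leq C\,\Theta(X)$.
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:lower}. For (2), suppose first that there are no cusps, and let $C$ be the constant of Proposition \ref{prop:upper}. The ray fields form a weakly compact convex set, on which each $I_m(\gamma)$ is linear and continuous. If no $m$ satisfied all the inequalities, then by compactness none would satisfy a certain finite set of them. A separating hyperplane would then give weights $\mu_\gamma\geq0$ contradicting Proposition \ref{prop:upper}.

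If there are cusps, replace them by boundary geodesics, of length $1/n$ in $X$ and $1/(2n)$ in $Y$, keeping the other Fenchel--Nielsen coordinates fixed. The resulting surfaces satisfy $k(X_n,Y_n)<0$ for large $n$, because the length ratios converge uniformly on the compact space of projective measured laminations of the interior. Let $m_n$ be a ray field given by the compact case. For each $\gamma$, the functions $K_\gamma$ on $X_n$ are uniformly bounded, and they converge uniformly over the original boundary. The mass of $m_n$ over the new boundary tends to $0$. So a weak limit of $m_n$ satisfies (2).
\end{proof}

\section{Estimating the optimal ratio}\label{s:explicit}

The function $\log\omega$ is $1$-Lipschitz, and $\omega\leq2\pi$ by (\ref{eq:busemann}). We recall some facts about collars \cite[Chapter 4]{Buser}. There are at most $3|\chi|$ short geodesics. One of length $\ell$ has a collar of half-width $w>1$, with $e^{-w}\asymp\ell$. These collars and the standard cusp neighborhoods are disjoint, and outside them the injectivity radius of the Nielsen extension is $\gtrsim1$. A simple closed geodesic which is not short avoids the cusp neighborhoods and the collars of the short boundary components. It meets the other collars in arcs which cross them from side to side.

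\begin{lemma}\label{lem:below}
There is a ray field $m$ such that $I_m(\gamma)\gtrsim|\chi|^{-1}\int_\gamma\overline\omega\,ds$ for every closed geodesic $\gamma$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on $X$, with lift $\widetilde\nu$. Aim each $z\in\partial X$, as in Lemma \ref{lem:aim}, at the nearest lift of a $\nu$-random point $y$. Let $n_\gamma(y)$ be the number of lifts of $\gamma$ which meet $B(\widetilde y,2)$. Then
$$
I_m(\gamma)\gtrsim\int_X\omega\,n_\gamma\,d\nu\gtrsim\int_\gamma\omega(x)\,\widetilde\nu\big(B(\widetilde x,2)\big)\,ds(x).
$$
If $\nu$ is normalized area, then $\widetilde\nu(B(\widetilde x,2))\gtrsim1/|\chi|$ whenever $d(x,\partial X)\geq1$. If $\nu$ gives equal mass to each short geodesic, then $\widetilde\nu(B(\widetilde x,2))\gtrsim1/(|\chi|\,l_X(c))$ whenever $x$ is within distance $1$ of a short geodesic $c$. Finally, aiming each $z$ at itself gives $I_m(\gamma)\gtrsim\int_{\partial X}n_\gamma\,dz$, which is $\gtrsim$ the length of the part of $\gamma$ within distance $1$ of $\partial X$. Take the average of these ray fields.
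\end{proof}

\begin{lemma}\label{lem:above}
For every ray field $m$ and every $\gamma\in\mathcal{C}$, we have $I_m(\gamma)\lesssim\int_\gamma\overline\omega\,ds$.
\end{lemma}

\begin{proof}
Let $\tau$ be either a short geodesic, or a geodesic segment of length at most $1$ on which the injectivity radius is $\gtrsim1$, and let $x\in\tau$. A ray from $z$ crosses $\tau$ at most $O(1)$ times per unit time, and not before time $d(x,z)-1$. So these crossings contribute $\lesssim\omega(x)$ in total. This settles the case where $\gamma$ is short. In the other case, it bounds the contribution of the crossings outside the collars by a universal multiple of $\int_\gamma\omega\,ds$.

It remains to consider an arc $G$ of $\gamma$ which crosses the collar of a short geodesic $c$ of length $\ell$. Let $L\geq2$ be the length of the part of $G$ within distance $1$ of $c$. We must show that $G$ contributes $\lesssim L\omega(x)/\ell$, where $x\in c$.

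The metric of the collar is $d\rho^2+\cosh^2\!\rho\,d\varphi^2$, with $|\rho|\leq w$ and $\varphi\in\R/\ell\mathbb{Z}$, and $\varphi'\cosh^2\rho$ is constant along geodesics. It follows that $G$ is a graph over $\rho$, and that $\varphi$ varies along $G$ by $\lesssim Le^{-2|\rho|}$ over a unit range of $\rho$. Consider one passage of a ray through the collar, starting at time $t_0$, and let $\rho_0$ be the minimum of $|\rho|$ during it. On this passage $|\varphi'|\lesssim e^{\rho_0-2|\rho|}$. A lift of the ray meets each lift of $G$ at most once. So the number of crossings in a unit of time is $\lesssim1+Le^{\rho_0-2|\rho|}/\ell$. At time $t_0+j$ we have $|\rho|\geq\max\{\rho_0,w-j\}$. The passage therefore contributes
$$
\lesssim e^{-t_0}\sum_{j\geq0}e^{-j}\Big(1+\frac L\ell\,e^{\rho_0-2\max\{\rho_0,\,w-j\}}\Big)
\lesssim e^{-t_0}\Big(1+\frac L\ell\,e^{-w}\Big)\lesssim Le^{-t_0}.
$$
At most $O(1)$ passages start per unit time, and none before time $d(x,z)-w-1$. Summing over the passages and integrating over $z$, the contribution of $G$ is $\lesssim Le^w\omega(x)\asymp L\omega(x)/\ell$.
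\end{proof}

\begin{theorem}\label{th:explicit}
For every $X\in\mathcal{T}(S)$ there is $Y_0\in\mathcal{T}(S)$ such that, for all $Y$ with $k(X,Y)<0$ and all $\gamma\in\mathcal{C}$,
$$
l_X(\gamma)-l_Y(\gamma)\lesssim\int_\gamma\overline\omega\,ds\lesssim|\chi|\,\big(l_X(\gamma)-l_{Y_0}(\gamma)\big).
$$
In particular, $\Omega(X)/|\chi|\lesssim\sigma(X)\lesssim\Omega(X)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{th:main} with Lemmas \ref{lem:below} and \ref{lem:above}.
\end{proof}

\begin{corollary}
Suppose that $S$ carries an interior simple closed geodesic, and let $0<\epsilon<1$. If all the interior closed geodesics of $X$ have length at least $\epsilon$, then the ratio of $\sigma(X)$ to $\min\{1,l_X(\partial X)\}^2$ lies between two positive constants depending only on $S$ and $\epsilon$.
\end{corollary}

\begin{proof}
On $\partial X$ we have $\overline\omega\gtrsim1$. The other elements of $\mathcal{C}$ lie in the connected set $X^\circ$ obtained by removing the cusp neighborhoods and the collars of the short boundary components. There $\omega\leq\overline\omega\leq\omega/\epsilon$, and the injectivity radius is bounded below in terms of $\epsilon$. We use the fact that $X$ has area $2\pi|\chi|$. If some boundary component is not short, every point of $X^\circ$ is within a bounded distance of such a component. Then $\omega$ is bounded below on $X^\circ$, while $\sigma(X)\leq1$. If all boundary components are short, $X^\circ$ has bounded diameter, and a component of length $\ell$ contributes to $\omega$ on $X^\circ$ a term comparable to $\ell e^{-w}\asymp\ell^2$. In both cases Theorem \ref{th:explicit} gives the result.
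\end{proof}

\begin{remark}
The simple closed geodesics stay in a compact part of $X$, so $\Omega(X)>0$, and Theorem \ref{th:explicit} contains the theorem of \cite{PT}. Unlike the constructions of \cite{Parlier,PT,Gendulphe,BP}, the surface $Y_0$ comes with a guarantee of optimality: no uniform shortening of $X$ shortens any simple closed geodesic by more than $C|\chi|$ times as much as $Y_0$ does.
\end{remark}

\begin{remark}
The dependence on $\chi$ in Theorem \ref{th:explicit} cannot be improved. The finite covers of a fixed compact surface without short geodesics have $\sigma$ bounded below and $\Omega\leq2\pi$, so the upper bound is sharp.

For the lower bound, let $n$ be odd, and let $X'_n$ be one-holed tori with boundary length $1/n$ which converge to a punctured torus. Let $X_n$ be the cover of degree $n$ in which the two generators act on $\mathbb{Z}/n\mathbb{Z}$ by $i\mapsto i+1$ and $i\mapsto-i$. Their commutator is an $n$-cycle, so $\partial X_n$ is connected and has length $1$, and $|\chi|=n$. Every point is within distance $\log n+O(1)$ of the boundary, so $\Omega(X_n)\gtrsim1/n$. A fixed interior simple closed curve $\gamma$ of $X'_n$ has $\int_\gamma\overline\omega\,ds\lesssim n^{-2}$, and its preimage is a union of simple closed geodesics of total length $\asymp n$. A ray field on $X_n$ projects to $n$ times a ray field on $X'_n$. Lemma \ref{lem:above} thus gives $\Theta(X_n)\lesssim n^{-2}$. By Theorem \ref{th:main}, $\sigma(X_n)\lesssim\Omega(X_n)/|\chi|$.
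\end{remark}

Our method gives the order of magnitude of $\sigma(X)$, and not its exact value. We end with two questions.

\begin{question}
What are the infimum and the supremum of $\sigma(X)/\Theta(X)$ over all surfaces?
\end{question}

\begin{question}
The constants in Theorem \ref{th:main} do not depend on the topology. For which surfaces of infinite type does the theorem remain true?
\end{question}

\end{document}
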